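\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\F}_q}
\newcommand{\eps}{\varepsilon}

\title{Bilinear Doubly Dual Hyperovals of Small Degree or with an Involutory Symmetry Have Odd Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2013, Dempwolff conjectured that every doubly dual hyperoval over $\F_2$ has odd rank. By results of Taniguchi, Dempwolff and Sheekey, this holds in the alternating, the symmetric and the symplectic case. We prove the conjecture for all bilinear doubly dual hyperovals of rank $n$ that are given by a polynomial over $\F_{2^n}$ of degree at most $2^{(n-6)/12}$ in each variable, with no condition on the coefficients. We then prove it, with no condition on the degree, for all bilinear doubly dual hyperovals whose trilinear form has a symmetry of order two. This covers every polynomial with coefficients in $\F_2$. The general conjecture remains open.
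\end{abstract}

\section{Introduction and Preliminaries}
Let $n \geq 2$ be an integer, let $q \coloneqq 2^n$, and let $tr$ be the absolute trace of $\F_q$. Unless stated otherwise, linearity and dimension refer to $\F_2$. Every bilinear map $\beta \colon \F_q \times \F_q \to \F_q$ is given by a polynomial $\sum_{r,s} c_{r,s}X^{2^r}Y^{2^s}$ with coefficients in $\F_q$. Since squaring is bijective on a perfect field of characteristic two, we allow $r$ and $s$ to be negative and still speak of polynomials. We attach to $\beta$ the trilinear form
\[ T_\beta(x_1,x_2,x_3) \coloneqq tr(x_3\,\beta(x_1,x_2)). \]
A \emph{slice} of a trilinear form is a bilinear form obtained by fixing a non-zero value for one of the three arguments. The \emph{corank} of a slice is the dimension of its kernel, on either side.

Dual hyperovals are a geometric generalization of quadratic almost perfect nonlinear (APN) functions, see~\cite{Yoshiara06,Edel10}. We are concerned with those that remain dual hyperovals after passing to the dual space. Dempwolff~\cite{Dempwolff13} showed that they define bent functions.

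\begin{definition}[\cite{Dempwolff13}]
A \emph{dual hyperoval of rank $n$} over $\F_2$ is a set of $2^n$ subspaces of dimension $n$ of a vector space, such that any two of them meet in a subspace of dimension one and any three of them meet in $\{0\}$. It is \emph{doubly dual} if the vector space has dimension $2n$ and is spanned by any three of the subspaces. It is \emph{bilinear} if, up to isomorphism, it equals
\[ \mathcal{S}_\beta \coloneqq \{S_u \mid u \in \F_q\}, \qquad S_u \coloneqq \{(v,\beta(u,v)) \mid v \in \F_q\}, \]
for a bilinear map $\beta \colon \F_q \times \F_q \to \F_q$.
\end{definition}

For example, if $F \colon \F_q \to \F_q$ is a quadratic APN function and $\beta(u,v) = F(u+v)+F(u)+F(v)+F(0)$, then $\mathcal{S}_\beta$ is a dual hyperoval. It is doubly dual exactly when the ortho-derivative of $F$ (see~\cite{CCP22}) is a permutation, which happens exactly when $n$ is odd. Further examples, due to Yoshiara~\cite{Yoshiara99}, come from $\beta = X^{2^r}Y+XY^{2^s}$ with $\gcd(r,n)=\gcd(s,n)=1$. They are doubly dual exactly when $\gcd(r+s,n)=1$, and this again forces $n$ to be odd.

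Dempwolff conjectured in~\cite{Dempwolff13} that \emph{every doubly dual hyperoval over $\F_2$ has odd rank}. For alternating $\beta$, this is a result of Taniguchi~\cite{Taniguchi09}. Dempwolff extended it as follows.

\begin{proposition}[\cite{Dempwolff15}]
\label{prop:symmetric}
If $\mathcal{S}_\beta$ is a doubly dual hyperoval and $\beta(u,v)=\beta(v,u)$ for all $u,v \in \F_q$, then $n$ is odd.
\end{proposition}

Sheekey~\cite{Sheekey15} then proved the conjecture for all dual hyperovals, bilinear or not, whose members are maximal totally isotropic subspaces of a symplectic space, and he deduced Proposition~\ref{prop:symmetric} from this. To our knowledge, his theorem is the strongest general result on the conjecture so far. Its proof uses an inequality of Vanhove for dual polar graphs, so it depends on the presence of the form.

We do not settle the conjecture in full. We prove it for two classes of bilinear dual hyperovals, neither of which is assumed to lie in a polar space. For the second one, we call a \emph{symmetry} of a trilinear form $T$ on $\F_q^3$ any map
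\[ g \colon (x_1,x_2,x_3) \mapsto (g_1x_{\sigma(1)},g_2x_{\sigma(2)},g_3x_{\sigma(3)}) \]
with $T \circ g = T$, where $\sigma$ permutes $\{1,2,3\}$ and $g_1,g_2,g_3$ are linear bijections of $\F_q$.

\begin{theorem}
\label{thm:degree}
Let $\beta = \sum c_{r,s}X^{2^r}Y^{2^s}$ have coefficients in $\F_{2^n}$. Let $w \geq 0$ be an integer such that, over the non-zero terms of $\beta$, each of the quantities $r$, $s$ and $r-s$ stays in an interval of length $w$. If $n \geq 6w+6$ and $\mathcal{S}_\beta$ is a doubly dual hyperoval, then $n$ is odd. In particular, this applies if $\beta \in \F_{2^n}[X,Y]$ has degree at most $2^d$ in each variable and $n \geq 12d+6$.
\end{theorem}

\begin{theorem}
\label{thm:involution}
If $\mathcal{S}_\beta$ is a doubly dual hyperoval and the group of symmetries of $T_\beta$ has even order, then $n$ is odd. In particular, for even $n$, no polynomial $\beta$ with coefficients in $\F_{2^{n/2}}$ defines a doubly dual hyperoval of rank $n$.
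\end{theorem}

Both proofs start from the following reformulation, in which the three arguments of $T_\beta$ play the same role. It is essentially known (compare~\cite{Edel10,Dempwolff13}), and we include the short argument.

\begin{proposition}
\label{prop:slices}
The set $\mathcal{S}_\beta$ is a doubly dual hyperoval if and only if every slice of $T_\beta$ has corank one.
\end{proposition}
\begin{proof}
The space $S_u \cap S_{u+a}$ is isomorphic to the kernel of $\beta(a,\cdot)$. So the condition on pairs says that all slices in the first argument have corank one. Suppose that this holds.

Three distinct members $S_u,S_{u+a},S_{u+b}$ have a common non-zero vector if and only if $T_\beta(a,x_2,\cdot)=T_\beta(b,x_2,\cdot)=0$ for some $x_2 \neq 0$. They lie in a common hyperplane $\{(v,y) \mid tr(\lambda v+x_3y)=0\}$ if and only if $T_\beta(a,\cdot,x_3)=T_\beta(b,\cdot,x_3)=0$ for some $x_3 \neq 0$. The conditions on triples therefore say that all slices in the second and in the third argument have corank at most one.

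Finally, there are exactly $q-1$ pairs $(x_1,x_2)$ of non-zero elements with $T_\beta(x_1,x_2,\cdot)=0$. If each $x_2$ occurs in at most one of them, then each $x_2 \neq 0$ occurs in exactly one. The same count applies to $x_3$.
\end{proof}

\begin{remark}
\label{rem:near}
Both theorems become false if the condition of Proposition~\ref{prop:slices} is allowed to fail for a single slice in each argument. Indeed, let $\beta = XY+X^2Y+X^2Y^2$, with $n$ of either parity. For $x_1,x_2,x_3 \in \F_q^*$, we have
\[ T_\beta(x_1,x_2,\cdot)=0 \iff x_2 = 1+x_1^{-1}, \qquad T_\beta(x_1,\cdot,x_3)=0 \iff x_1 = 1+x_3^{-1/2}. \]
Hence the three slices at the value $1$ are non-degenerate, and all other slices have corank one.
\end{remark}

\section{The Case of Small Degree}
In this section, we assume that $\beta$ satisfies the hypotheses of Theorem~\ref{thm:degree}. We first show that the condition of Proposition~\ref{prop:slices} passes from $\F_q$ to a valued field with residue field $\F_q$. We then compare leading terms.

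Let $E \subset \Z^3$ be the set of triples $e=(r,s,0)$ with $c_e \coloneqq c_{r,s} \neq 0$, so that
\[ T_\beta(x_1,x_2,x_3) = tr\Big(\sum_{e \in E} c_e\,x_1^{2^{e_1}}x_2^{2^{e_2}}x_3^{2^{e_3}}\Big). \]
The letters $i,j,k$ always denote $1,2,3$ in some order. We put
\[ G_k(X_i,X_j) \coloneqq \sum_{e \in E} \big(c_e\,X_i^{2^{e_i}}X_j^{2^{e_j}}\big)^{2^{-e_k}}, \]
so that $T_\beta = tr(x_kG_k(x_i,x_j))$. We write the two arguments of $G_k$ in either order, and their indices tell which is which. Note that $e \in E$ is determined by the pair $(e_i-e_k,e_j-e_k)$, and that each entry of this pair stays in an interval of length $w$. By Proposition~\ref{prop:slices}, for every choice of $i,j,k$,
\begin{equation}
\label{eq:unique}
\text{for each } x_i \in \F_q^* \text{ there is exactly one } x_j \in \F_q^* \text{ with } G_k(x_i,x_j)=0.
\end{equation}

Let $\Omega$ be an algebraic closure of $\F_q((t))$, and let $\nu \colon \Omega \to \mathbb{Q} \cup \{\infty\}$ be the unique extension of the $t$-adic valuation. We identify the residue field with $\Fbar \subset \Omega$. We call $x$ \emph{integral} if $\nu(x) \geq 0$, and we then write $\bar{x}$ for its residue. The map $x \mapsto x^q$ of $\Fbar$ extends to an automorphism $\varphi$ of $\Omega$ over $\F_q((t))$, which preserves $\nu$. We fix such a $\varphi$ and put
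\[ L \coloneqq \{x \in \Omega \mid \varphi(x)=x\}. \]
This field is perfect and contains $t$. Its residue field is $\F_q$, and $L \cap \Fbar = \F_q$.

The first lemma is the only place where the bound on $w$ is used. Its proof follows a standard argument on exceptional covers, see~\cite{Cohen70,GTZ07}. We need three facts on a function field $K$ of genus $g$ with full constant field $\F_q$, see~\cite[Sections 3.11 and 5.2]{Stichtenoth09}:
\begin{enumerate}[(i)]
\item (Riemann) if $K=\F_q(x,y)$, then $g \leq ([K:\F_q(x)]-1)([K:\F_q(y)]-1)$;
\item (Castelnuovo) if $K$ is the compositum of two subfields of indices $n_1,n_2$ and genera $g_1,g_2$, then $g \leq n_1g_1+n_2g_2+(n_1-1)(n_2-1)$;
\item (Hasse--Weil) $K$ has at least $q+1-2g\sqrt{q}$ rational places.
\end{enumerate}

\begin{lemma}
\label{lem:transfer}
For each $x_i \in L^*$, there is exactly one $x_j \in L^*$ with $G_k(x_i,x_j)=0$.
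\end{lemma}
\begin{proof}
Put $N \coloneqq 2^w$, so that $\sqrt{q} \geq 8N^3$. Let $r_0$ and $s_0$ be the minima of $e_i-e_k$ and $e_j-e_k$ on $E$. Then $G_k = P(X_i^{2^{r_0}},X_j^{2^{s_0}})$ for an ordinary polynomial $P \in \F_q[X,Y]$. It is additive and of degree at most $N$ in each variable, and the coefficient of $Y$ in $P$ is a non-zero element of $\F_q[X]$. As $\F_q$ and $L$ are perfect, $P$ satisfies~(\ref{eq:unique}) in both variables, and we have to show that $P(x,Y)$ has exactly one root in $L^*$ for each $x \in L^*$.

If $x \in \F_q^*$, then $P(x,Y) \neq 0$ by~(\ref{eq:unique}). Its roots in $L$ lie in $L \cap \Fbar = \F_q$, and we are done.

Otherwise, $x$ is transcendental over $\F_q$ and $P(x,Y)$ is separable. Let $R \subset \Omega$ be the set of its non-zero roots. Let $M \coloneqq \F_q(x,R)$, which is a Galois extension of $\F_q(x)$, and let $\Gamma$ be the Galois group of $M$ over $(M \cap \Fbar)(x)$. We regard $\varphi$ as an automorphism of $M$. It suffices to show that every element of the coset $\varphi\Gamma$ fixes exactly one element of $R$.

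\paragraph{At most one fixed root.}
Suppose that $\gamma \in \varphi\Gamma$ fixes two distinct elements $y,y'$ of $R$. Then $\gamma$ fixes $K \coloneqq \F_q(x,y,y')$ pointwise. Since $\gamma$ acts on $M \cap \Fbar$ as the $q$-th power map, the full constant field of $K$ is $\F_q$.

Let $z \in \{y,y',y+y'\} \subseteq R$. If $z$ were in $\F_q$, then $P(X,z)$ would vanish at the transcendental element $x$ and thus be zero, against~(\ref{eq:unique}). So $z$ is transcendental, and each of the degrees
\[ [\F_q(x,z):\F_q(x)], \qquad [\F_q(x,z):\F_q(z)], \qquad [K:\F_q(x,z)] \]
is at most $N$. By (i), the fields $\F_q(x,y)$ and $\F_q(x,y')$ have genus at most $(N-1)^2$. By (ii), the genus of $K$ is at most $(2N+1)(N-1)^2 < 2N^3$. By (iii), the number of rational places of $K$ exceeds $q-4N^3\sqrt{q} \geq q/2 > 8N^2$.

Each of the four functions $x,y,y',y+y'$ has at most $N^2$ zeros and at most $N^2$ poles. Hence there is a rational place at which all four take values in $\F_q^*$. These values contradict~(\ref{eq:unique}).

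\paragraph{At least one fixed root.}
We claim that $P$ has an absolutely irreducible factor $Q \in \F_q[X,Y]$ that involves $Y$ and is not a multiple of $Y$. By~(\ref{eq:unique}), $P$ has $q-1$ zeros in $(\F_q^*)^2$, with distinct first coordinates. At most $N$ of them are zeros of a factor lying in $\F_q[X]$. Now consider an irreducible factor of total degree $\delta$ that is not absolutely irreducible. Each of its rational zeros lies on two distinct conjugate components, so it has at most $\delta^2$ rational zeros by B\'ezout's theorem. Such factors account for at most $4N^2$ zeros in total. As $q-1 > N+4N^2$, the claim follows.

The roots of $Q(x,Y)$ form a non-empty subset $R'$ of $R$. It is stable under $\varphi$, and $\Gamma$ acts transitively on it. Each $y \in R'$ is therefore fixed by exactly $|\Gamma|/|R'|$ elements of $\varphi\Gamma$. So an element of $\varphi\Gamma$ has on average one fixed point in $R'$. Together with the first part, this shows that each element of $\varphi\Gamma$ has exactly one fixed point in $R$.
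\end{proof}

The next lemma is a form of Hensel's lemma for additive polynomials. It does not require the reduction to be separable.

\begin{lemma}
\label{lem:lift}
Let $A(Y)=\sum_s \alpha_sY^{2^s}$ be a finite sum with integral coefficients $\alpha_s \in L$, and suppose that its reduction $\bar{A}$ is not the zero polynomial. Then $A$ has at least as many integral roots in $L$ as $\bar{A}$ has roots in $\F_q$, roots being counted without multiplicity.
\end{lemma}
\begin{proof}
After replacing $Y$ by a suitable power $Y^{2^h}$, we may assume that $A$ is an ordinary polynomial. Over $\Omega$, write
\[ A = \alpha\prod_{\nu(\rho) \geq 0}(Y-\rho)\prod_{\nu(\rho)<0}(1-Y/\rho), \]
where $\rho$ runs over the roots with multiplicity. Since $A$ has integral coefficients and $\bar{A} \neq 0$, we have $\nu(\alpha)=0$. So reduction maps the $\F_2$-space $Z$ of integral roots of $A$ in $\Omega$ onto the $\F_2$-space $\bar{Z}$ of roots of $\bar{A}$ in $\Fbar$. This map commutes with $\varphi$, and thus the cokernel of $\varphi+1$ on $Z$ maps onto its cokernel on $\bar{Z}$. The kernel and the cokernel of an endomorphism of a finite vector space have the same size. Hence $|Z \cap L| \geq |\bar{Z} \cap \F_q|$.
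\end{proof}

We call a non-zero triple $a=(a_1,a_2,a_3)$ with entries in $\nu(L^*)$ a \emph{weight} if
\[ \min_{e \in E}\,\big(2^{e_1}a_1+2^{e_2}a_2+2^{e_3}a_3\big)=0. \]
Let $E_a$ be the set of those $e \in E$ that attain the minimum. We define $T^a$ and $G_k^a$ like $T_\beta$ and $G_k$, with the sums restricted to $E_a$.

We call $a$ \emph{singular} if $G_k^a(\xi_i,\xi_j)=0$ for some $\xi_i,\xi_j \in \F_q^*$. This does not depend on $k$. Indeed, the equation implies that the slices of $T^a$ at $\xi_i$ and at $\xi_j$ are degenerate. Each of them then has a non-zero kernel vector in the $k$-th argument, which gives zeros of $G_j^a$ and of $G_i^a$.

The entries of a weight $a$ generate a cyclic subgroup of $\nu(L^*)$. So there are integer powers $t_1,t_2,t_3$ of one element of $L^*$ such that $\nu(t_l)=a_l$ for $l=1,2,3$. The product $t_1^{2^{e_1}}t_2^{2^{e_2}}t_3^{2^{e_3}}$ equals $1$ for $e \in E_a$ and has positive valuation for all other $e \in E$. Consequently,
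\begin{equation}
\label{eq:reduction}
t_k\,G_k(t_iX_i,t_jX_j) \text{ has integral coefficients in } L \text{ and reduces to } G_k^a(X_i,X_j).
\end{equation}
The parity of $n$ enters through the following lemma.

\begin{lemma}
\label{lem:zero}
If $n$ is even, then every singular weight has an entry equal to zero.
\end{lemma}
\begin{proof}
Suppose that $a$ is a singular weight with $a_1a_2a_3 \neq 0$. Let $(b_1,b_2,b_3)$ be a rational multiple of $a$ with integer entries and $\gcd(b_1,b_2,b_3)=1$. For all $e \in E_a$, we have
\begin{equation}
\label{eq:face}
2^{e_i-e_k}b_i+2^{e_j-e_k}b_j+b_k=0.
\end{equation}
This is an equation in $\Z[1/2]$, so it can be reduced modulo $3$. If two of the $b_l$ were divisible by $3$, the third one would be as well. We may thus order $i,j,k$ in such a way that $3 \nmid b_jb_k$.

If $3 \mid b_i$, then~(\ref{eq:face}) gives $2^{e_j-e_k} \equiv -b_k/b_j \pmod 3$. If $3 \nmid b_i$, then the three terms of~(\ref{eq:face}) are non-zero modulo $3$ and sum to zero. They are therefore congruent to each other, and $2^{e_j-e_k} \equiv b_k/b_j \pmod 3$. In both cases, the parity of $e_j-e_k$ is the same for all $e \in E_a$. Moreover, as $b_i \neq 0$, Equation~(\ref{eq:face}) shows that $e_j-e_k$ determines $e_i-e_k$, and hence $e$.

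Take $\xi_i,\xi_j \in \F_q^*$ with $G_k^a(\xi_i,\xi_j)=0$. The terms of $G_k^a(\xi_i,X_j)$ have distinct exponents $2^{e_j-e_k}$, so this polynomial is non-zero. Since all $e_j-e_k$ have the same parity, it vanishes on $\F_4\,\xi_j$. As $n$ is even, this is a set of four elements of $\F_q$. By~(\ref{eq:reduction}) and Lemma~\ref{lem:lift}, the polynomial $G_k(t_i\xi_i,X_j)$ has at least four roots in $L$. This contradicts Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The last assertion follows from the first one with $w=2d$. To prove the first one, suppose that $n$ is even.

\paragraph{The partner of a pole is a zero.}
Fix $i,j,k$, and let $x_i \in L$ satisfy $\nu(x_i)<0$, for example $x_i=t^{-1}$. Let $x_j \in L^*$ be the element with $G_k(x_i,x_j)=0$ given by Lemma~\ref{lem:transfer}.

We first show that $\nu(x_j) \neq 0$. Otherwise, $G_k(X_i,x_j)$ has integral coefficients, and by~(\ref{eq:unique}) its reduction $G_k(X_i,\bar{x}_j)$ has exactly two roots in $\F_q$. By Lemma~\ref{lem:lift}, $G_k(X_i,x_j)$ has a non-zero integral root in $L$. This root differs from $x_i$, against Lemma~\ref{lem:transfer}.

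Now put
\[ a_i \coloneqq \nu(x_i), \qquad a_j \coloneqq \nu(x_j), \qquad a_k \coloneqq -\min_{e \in E}\,\big(2^{e_i-e_k}a_i+2^{e_j-e_k}a_j\big). \]
Since $L$ is perfect, we have $a_k \in \nu(L^*)$, and $a$ is a weight. By~(\ref{eq:reduction}), the residues of $x_i/t_i$ and $x_j/t_j$ form a zero of $G_k^a$ in $(\F_q^*)^2$, so $a$ is singular. Lemma~\ref{lem:zero} gives $a_k=0$, and then $a_i<0$ forces $a_j>0$. We have obtained two facts, for every choice of $i,j,k$:
\begin{enumerate}[(a)]
\item if $x_i,x_j \in L^*$ satisfy $G_k(x_i,x_j)=0$ and $\nu(x_i)<0$, then $\nu(x_j)>0$;
\item there is a singular weight $a$ with $a_i<0<a_j$ and $a_k=0$.
\end{enumerate}

\paragraph{The partner of a zero is not a pole.}
Choose $x_1,x_2 \in L^*$ with $G_3(x_1,x_2)=0$ and $\nu(x_1)<0$. By (a), we have $\nu(x_2)>0$. By (b) with $(i,j,k)=(3,2,1)$, there is a singular weight $a$ with $a_1=0$ and $a_2>0$. Every $e \in E_a$ satisfies $a_3=-2^{e_2-e_3}a_2$, so $h \coloneqq e_2-e_3$ is constant on $E_a$. We replace $a$ by its positive multiple $(0,\nu(x_2),-2^h\nu(x_2))$, which is a weight with the same set $E_a$. We then have $t_1=1$ and
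\[ G_3^a(X_1,X_2) = B(X_1)\,X_2^{2^h}, \qquad B(X_1) \coloneqq \sum_{e \in E_a}\big(c_eX_1^{2^{e_1}}\big)^{2^{-e_3}}. \]
The numbers $e_1-e_3$ with $e \in E_a$ are distinct, so $B \neq 0$. Since $a$ is singular, $B$ has a root in $\F_q^*$.

By~(\ref{eq:reduction}), the polynomial $t_3G_3(X_1,x_2)$ has integral coefficients and reduces to a non-zero scalar multiple of $B$. By Lemma~\ref{lem:lift}, it has a non-zero integral root in $L$. It also has the non-integral root $x_1$, which contradicts Lemma~\ref{lem:transfer}.
\end{proof}

\section{The Case of an Involutory Symmetry}
For Theorem~\ref{thm:involution}, we shall meet a determinant of size $m$ that takes the same non-zero value at all non-zero points of $\F_2^m$. This determines the coefficient of the product of all $m$ variables. That coefficient is Cayley's first hyperdeterminant in characteristic two (see Glynn~\cite{Glynn98}), and it does not depend on the argument in which the slices are taken.

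Let $S$ be a trilinear form in three sets of $m \geq 1$ variables, with coefficients $s_{\lambda}$, $\lambda \in \{1,\dots,m\}^3$, in a commutative ring of characteristic two. We put
\[ H(S) \coloneqq \sum_{\Lambda}\ \prod_{\lambda \in \Lambda} s_{\lambda}, \]
where $\Lambda$ runs over the subsets of $\{1,\dots,m\}^3$ that each of the three projections maps bijectively onto $\{1,\dots,m\}$. Thus $H$ is homogeneous of degree $m$ in the coefficients of $S$.

\begin{lemma}
\label{lem:hyperdet}
We have
\[ H(S) = \sum_{x \in \F_2^m}\det S(x,\cdot,\cdot) = \sum_{y \in \F_2^m}\det S(\cdot,y,\cdot) = \sum_{z \in \F_2^m}\det S(\cdot,\cdot,z). \]
\end{lemma}
\begin{proof}
The polynomial $\det S(x,\cdot,\cdot)$ is homogeneous of degree $m$ in the $m$ coordinates of $x$. A monomial in which some coordinate is missing sums to zero over $\F_2^m$. So the first sum equals the coefficient of the product of all coordinates. Expanding the determinant shows that this coefficient is $H(S)$. The definition of $H$ is symmetric in the three arguments, which gives the other two equalities.
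\end{proof}

In the rest of this section, $T$ is a trilinear form on $\F_q^3$ all of whose slices have corank one. We first determine the shape of an involution that does not permute the arguments.

\begin{lemma}
\label{lem:free}
Let $n=2m$, and let $g=(g_1,g_2,g_3)$ be a symmetry of $T$ of order two with $\sigma = \mathrm{id}$. Then, for $l=1,2,3$, the kernel and the image of $\eps_l \coloneqq g_l+\mathrm{id}$ coincide and have dimension $m$.
\end{lemma}
\begin{proof}
The relation $T(x_1,x_2,\cdot)=0$ defines a bijection $x_1 \mapsto x_2$ of $\F_q^*$ that intertwines $g_1$ and $g_2$. The same holds for $g_1$ and $g_3$. So $g_1,g_2,g_3$ have equally many fixed points, and $\eps_1,\eps_2,\eps_3$ have the same rank $\rho \geq 1$. Since $\eps_l^2=0$, the image of $\eps_l$ lies in its kernel, and $\rho \leq m$.

For $x \in \ker\eps_1$, $z \in \ker\eps_3$ and any $y$, we have
\begin{equation}
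\label{eq:fixed}
T(x,\eps_2y,z) = T(g_1x,g_2y,g_3z)+T(x,y,z) = 0.
\end{equation}
Choose $y$ with $\eps_2y \neq 0$. The slice at $\eps_2y$ vanishes on a product of two subspaces of codimension $\rho$, so its rank is at most $2\rho$. Thus $2m-1 \leq 2\rho$, and $\rho=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:involution}]
If $n$ is even and $\beta$ has coefficients in $\F_{2^{n/2}}$, then raising all three arguments to the power $2^{n/2}$ is a symmetry of $T_\beta$ of order two. So the second assertion follows from the first one.

Suppose that $n=2m$ and that $T \coloneqq T_\beta$ has a symmetry $g$ of order two. By Proposition~\ref{prop:slices}, all slices of $T$ have corank one. The permutation $\sigma$ belonging to $g$ is a transposition or the identity.

\paragraph{Case $\sigma \neq \mathrm{id}$.}
After renumbering the arguments, we have $g(x,y,z)=(g_1y,g_2x,g_3z)$ with $g_1g_2=\mathrm{id}$. The form $T'(x,y,z) \coloneqq T(x,g_2y,z)$ again has all slices of corank one, and it satisfies
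\[ T'(y,x,g_3z)=T'(x,y,z). \]
If $g_3=\mathrm{id}$, then $T'=T_{\beta'}$ for a symmetric bilinear map $\beta'$, against Propositions~\ref{prop:symmetric} and~\ref{prop:slices}. Otherwise, choose $z$ with $z' \coloneqq z+g_3z \neq 0$. Then $T'(x,x,z')=0$ for all $x$. The slice at $z'$ is thus alternating and has even rank, whereas $n-1$ is odd.

\paragraph{Case $\sigma = \mathrm{id}$.}
We write $\eps$ for each of the maps $\eps_l$ of Lemma~\ref{lem:free}. In the $l$-th argument, we choose a complement $C_l$ of $\ker\eps$ and identify it with $\F_2^m$. Then $\eps$ is injective on $C_l$ and $\F_q = C_l \oplus \eps C_l$.

Let $(x,y,z) \in C_1 \times C_2 \times C_3$. By~(\ref{eq:fixed}), we have $T(\eps x,\eps y,\eps z)=0$. Expanding $T \circ g = T$ at the points $(\eps x,y,z)$ and $(x,\eps y,z)$ then shows that
\[ T_0(x,y,z) \coloneqq T(\eps x,\eps y,z) = T(\eps x,y,\eps z) = T(x,\eps y,\eps z). \]
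We define three further trilinear forms on $C_1 \times C_2 \times C_3$ by
\[ T_1(x,y,z) \coloneqq T(\eps x,y,z), \quad T_2(x,y,z) \coloneqq T(x,\eps y,z), \quad T_3(x,y,z) \coloneqq T(x,y,\eps z). \]
Expanding $T \circ g = T$ at $(x,y,z)$ gives
\begin{equation}
\label{eq:sum}
T_1+T_2+T_3=T_0.
\end{equation}

Fix a non-zero $x \in C_1$. A vector $y+\eps y'$ with $y,y' \in C_2$ lies in the kernel of the slice $T(\eps x,\cdot,\cdot)$ if and only if
\[ T_0(x,y,\cdot)=0 \qquad\text{and}\qquad T_1(x,y,\cdot)=T_0(x,y',\cdot). \]
The solutions $(y,y')$ of this system form a space of dimension one. If $T_0(x,\cdot,\cdot)$ were non-degenerate, only the zero solution would exist. On the other hand, every $y'$ with $T_0(x,y',\cdot)=0$ gives a solution $(0,y')$. So $T_0(x,\cdot,\cdot)$ has corank one, and there is no solution with $y \neq 0$.

Let $y_x \in C_2$ and $z_x \in C_3$ span the two kernels of $T_0(x,\cdot,\cdot)$. The linear forms $T_0(x,y',\cdot)$ are precisely those that vanish at $z_x$. As $T_1(x,y_x,\cdot)$ is not one of them, we get $T_1(x,y_x,z_x)=1$.

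We now compute in the ring $\F_2[\eta]/(\eta^2)$. The adjugate of the matrix of $T_0(x,\cdot,\cdot)$ is $z_xy_x^{\top}$, and therefore
\[ \det\big((T_0+\eta T_1)(x,\cdot,\cdot)\big) = \eta\,T_1(x,y_x,z_x) = \eta. \]
This holds for each of the $2^m-1$ non-zero $x$, and the determinant vanishes for $x=0$. Lemma~\ref{lem:hyperdet} gives $H(T_0+\eta T_1)=\eta$. The same reasoning applies in the second and in the third argument, so
\begin{equation}
\label{eq:three}
H(T_0+\eta T_l)=\eta \qquad \text{for } l=1,2,3.
\end{equation}

Since $H$ is a polynomial, there is a linear functional $D$ with $H(T_0+\eta S)=H(T_0)+\eta D(S)$ for all trilinear forms $S$ on $C_1 \times C_2 \times C_3$. Equation~(\ref{eq:three}) says that $H(T_0)=0$ and $D(T_1)=D(T_2)=D(T_3)=1$. By~(\ref{eq:sum}), it follows that $D(T_0)=1$. But $H$ is homogeneous of degree $m$, so
\[ \eta D(T_0) = H\big((1+\eta)T_0\big) = (1+\eta)^mH(T_0) = 0, \]
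which is a contradiction.
\end{proof}

\section{Concluding Remarks}
By Theorems~\ref{thm:degree} and~\ref{thm:involution}, the trilinear form of a bilinear counterexample to Dempwolff's conjecture has a symmetry group of odd order. Moreover, its polynomial has degree greater than $2^{(n-6)/12}$ in one of the variables, however the three underlying spaces are identified with $\F_{2^n}$. We have not excluded such maps, and our arguments do not apply to dual hyperovals that are not bilinear. Remark~\ref{rem:near} shows that a proof of the full bilinear case must be able to detect one non-degenerate slice in each argument.

The degree bound is needed only for Lemma~\ref{lem:transfer}. Hence the conjecture also holds for any other class of polynomials for which the conclusion of that lemma can be established. A natural next case is that of maps of small degree on $\F_{2^m}^k$, with $k$ fixed and $m$ large, since many known quadratic APN functions have this shape. When $k$ is even and $m$ is odd, the field $\F_{2^m}$ does not contain $\F_4$, so a replacement for Lemma~\ref{lem:zero} would be needed.

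\end{document}
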